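\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}{Conjecture}
\newtheorem{CLA}{Claim}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pbar}{\overline{\varphi}}

\begin{document}
\title{The vertex-splitting conjecture for degree\\ at least half the order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected $\Delta$-regular class 1 graph of order $n$, and let $G^*$ arise from $G$ by splitting a vertex into two adjacent vertices. The vertex-splitting conjecture of Hilton and Zhao asserts, apart from one exception coming from the Wagner graph, that $G^*$ is edge-chromatic critical when $\Delta>n/3$. It was recently proved for sufficiently large $n$. Without a restriction on $n$, the best known bound was about $\Delta\ge 2n/3$. We prove the conjecture for every $n$ when $\Delta\ge n/2$. The Wagner graph shows that $n/2$ cannot be replaced by $n/2-1$. When both new vertices have degree at least 3, we also go below $n/2$ for graphs with few triangles or no large clique. In particular, the whole conjectured range holds for such splittings if every edge of $G$ lies in at most $\Delta/3$ triangles.
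\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An \emph{edge $k$-coloring} of a graph $G$ gives each edge a color from $\{1,\ldots,k\}$ so that adjacent edges get different colors. The set of these colorings is written $\CC^k(G)$, and the least $k$ for which it is nonempty is the \emph{chromatic index} $\chi'(G)$. By Vizing's theorem~\cite{Vizing}, $\chi'(G)$ equals the maximum degree $\Delta(G)$ or $\Delta(G)+1$, and $G$ is accordingly of \emph{class 1} or \emph{class 2}. A graph with more than $\Delta(G)\lfloor |V(G)|/2\rfloor$ edges is \emph{overfull}. It is of class 2, since every color class is a matching. A class 2 graph of maximum degree $\Delta$ is \emph{edge-chromatic critical}, or \emph{$\Delta$-critical}, if each of its proper subgraphs has an edge $\Delta$-coloring.

Let $v\in V(G)$, and let $(A,B)$ be a partition of the neighborhood of $v$ into two nonempty sets. \emph{Splitting $v$ along $(A,B)$} replaces $v$ by two adjacent vertices $a$ and $b$, with $a$ joined to $A$ and $b$ joined to $B$. As in~\cite{QTG}, the splitting is \emph{extreme} if $A$ or $B$ is a single vertex, and \emph{non-extreme} otherwise. An extreme splitting is the same as the subdivision of an edge.

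Splitting a vertex of a regular class 1 graph always produces an overfull graph, but the result need not be critical. The \emph{Wagner graph} consists of a cycle $x_0x_1\cdots x_7x_0$ and the four chords $x_ix_{i+4}$, and it is of class 1. If we subdivide $x_0x_4$ and then delete $x_2x_6$, we obtain the Petersen graph minus a vertex, which is still of class 2. We state the 1997 conjecture of Hilton and Zhao~\cite{HZ} with this example excluded, following~\cite{QTG}.

\begin{CON}[Vertex-splitting conjecture]\label{con}
Let $G$ be a connected $\Delta$-regular class 1 graph of order $n$ with $\Delta>n/3$, and let $G^*$ be obtained from $G$ by splitting a vertex. Then $G^*$ is $\Delta$-critical, unless it is the Wagner graph with one chord subdivided.
\end{CON}

Hilton and Zhao~\cite{HZ} proved the conjecture for $\Delta$ at least about $0.82n$. Cao, Chen and Shan~\cite{CCS} lowered the coefficient to $3/4$, and it was lowered to $2/3$ by Chen and Cao~\cite{CC} and by Qi and Feng~\cite{QF}. For non-extreme splittings, Song~\cite{Song} reached $\Delta\ge n/2$. Qi, Tian and Gutin~\cite{QTG} studied triangle-free graphs, where they reached $\Delta>(n-1)/3$ for non-extreme splittings and about $2n/5$ for all splittings. Most recently, Chen, Folz and Shan~\cite{CFS} proved the Overfull Conjecture for large graphs. They deduced that there is an $n_0$ such that $G^*$ is $\Delta$-critical whenever $n\ge n_0$ and $\Delta\ge 2\lfloor n/8\rfloor$.

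What is left of Conjecture~\ref{con} therefore concerns the orders below this unspecified $n_0$, where $2/3$ has remained the best general coefficient. We replace it by $1/2$.

\begin{THM}\label{thm:half}
Let $G$ be a $\Delta$-regular class 1 graph of order $n$ with $\Delta\ge n/2$. Then every graph obtained from $G$ by splitting a vertex is $\Delta$-critical.
\end{THM}

The theorem becomes false if $n/2$ is replaced by $n/2-1$, as the Wagner graph has $n=8$ and $\Delta=3$. For non-extreme splittings our method also works below $n/2$.

\begin{THM}\label{thm:below}
Let $G$ be a connected $\Delta$-regular class 1 graph of order $n$, and let $G^*$ be obtained from $G$ by a non-extreme splitting. Then $G^*$ is $\Delta$-critical in each of the following cases.
\begin{enumerate}[(i)]
\item $\Delta\ge n/3$, and every edge of $G$ lies in at most $\Delta/3$ triangles.
\item For some integer $r\ge2$, the graph $G$ contains no $K_{r+1}$ and $\Delta>\frac{r-1}{2r-1}(n-1)$.
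\end{enumerate}
\end{THM}

Each part contains the theorem of~\cite{QTG} on non-extreme splittings of triangle-free graphs. For $n\ge n_0$, Theorems~\ref{thm:half} and~\ref{thm:below} follow from~\cite{CFS}; what is new is that they hold for every order. We do not settle Conjecture~\ref{con}. It remains open in general when $n<n_0$ and $n/3<\Delta<n/2$.

Section~\ref{sec:prelim} fixes notation and recalls two standard lemmas. Section~\ref{sec:main} derives both theorems from an adjacency lemma, which is proved in Section~\ref{sec:lemma}.

\section{Definitions and Preliminary Results}\label{sec:prelim}

We write $N_G(v)$ for the neighborhood of $v$ in $G$, and put $N_G[v]=N_G(v)\cup\{v\}$. For $X\subseteq V(G)$, let $N_G(X)=\bigcup_{v\in X}N_G(v)$; this set may meet $X$. An edge $e$ is \emph{critical} in $G$ if $\chi'(G-e)<\chi'(G)$. A class 2 graph with no isolated vertex is edge-chromatic critical exactly when all its edges are critical.

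Let $\varphi\in\CC^k(G)$. A color is \emph{missing} at $v$ if no edge at $v$ has it, and $\pbar(v)$ is the set of colors missing at $v$. A vertex set is \emph{elementary} if no color is missing at two of its vertices. For distinct colors $\alpha$ and $\beta$, an \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges with these two colors. It is a path or an even cycle, and in the second case we call it an \emph{$(\alpha,\beta)$-cycle}. Two vertices are \emph{$(\alpha,\beta)$-linked} if they lie on the same $(\alpha,\beta)$-chain. Exchanging $\alpha$ and $\beta$ on one chain is a \emph{Kempe change}, and it gives another coloring in $\CC^k(G)$.

Each color class is a matching, which gives the following well-known fact; see, for example,~\cite[Lemma 2.1]{GS}.

\begin{LEM}[Parity Lemma]\label{lem:parity}
In an edge coloring of a graph of even order, every color is missing at an even number of vertices.
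\end{LEM}

\subsection{Multifans}

Let $rs_1\in E(G)$ and $\varphi\in\CC^k(G-rs_1)$. A \emph{multifan} centered at $r$ is a sequence $(r,rs_1,s_1,\ldots,rs_p,s_p)$, where $s_1,\ldots,s_p$ are distinct neighbors of $r$ and, for each $i\ge2$, the color of $rs_i$ is missing at some $s_j$ with $j<i$. We need the next lemma only for $p=2$.

\begin{LEM}[{\cite[Theorem 2.1]{SSTF}}]\label{lem:fan}
Let $G$ be a class 2 graph of maximum degree $\Delta$, let $\varphi\in\CC^\Delta(G-rs_1)$, and let $(r,rs_1,s_1,\ldots,rs_p,s_p)$ be a multifan with respect to $\varphi$.
\begin{enumerate}[(a)]
\item The set $\{r,s_1,\ldots,s_p\}$ is elementary.
\item If $\alpha\in\pbar(r)$ and $\beta\in\pbar(s_i)$, then $r$ and $s_i$ are $(\alpha,\beta)$-linked.
\end{enumerate}
\end{LEM}

\section{Proofs of Theorems~\ref{thm:half} and~\ref{thm:below}}\label{sec:main}

From now on, $G$ is a $\Delta$-regular class 1 graph of order $n$, and $G^*$ is obtained by splitting $v$ along $(A,B)$ into $a$ and $b$. We identify the edges of $G^*-ab$ with those of $G$. Every color class of an edge $\Delta$-coloring of $G$ is a perfect matching, so $n$ is even. The graph $G^*$ has maximum degree $\Delta$, order $n+1$ and $n\Delta/2+1$ edges, so it is overfull. The edge $ab$ is critical, because a coloring of $G$ is also a coloring of $G^*-ab$. Hence $G^*$ is $\Delta$-critical unless some edge of $G$ fails to be critical in $G^*$. The following adjacency lemma restricts the position of such an edge.

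\begin{LEM}\label{lem:main}
Suppose that $|B|\ge2$ and that $xy\in E(G)$ is not a critical edge of $G^*$. Then the following statements hold in $G$.
\begin{enumerate}[(a)]
\item Neither $x$ nor $y$ belongs to $N_G[v]$.
\item No vertex of $A$ is adjacent to $x$ or to $y$.
\item No vertex of $A$ is adjacent to a common neighbor of $x$ and $y$.
\end{enumerate}
\end{LEM}

Statements (a) and (b) follow from the results on full-deficiency pairs in~\cite{CCS}. For $|A|=1$, the configuration in (c) is a short broom of the kind excluded by Chen and Cao~\cite{CC}. The case $|A|\ge2$ of (c) appears to be new. Section~\ref{sec:lemma} gives a single proof of all cases.

To pass from $2/3$ to $1/2$, we observe that in an extreme splitting the subdivided edge and the non-critical edge can exchange roles. For $e\in E(G)$, let $G_e$ be obtained from $G$ by subdividing $e$ once.

\begin{LEM}\label{lem:sym}
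Let $e$ and $f$ be edges of $G$ with no common end. Then $f$ is critical in $G_e$ if and only if $e$ is critical in $G_f$.
\end{LEM}

\begin{proof}
Write $e=vw$ and $f=xy$. Under any $\varphi\in\CC^\Delta(G-e-f)$, each of $v,w,x,y$ misses exactly one color, and no other vertex misses a color. The coloring $\varphi$ extends to $G_e-f$ exactly when $v$ and $w$ miss different colors. It extends to $G_f-e$ exactly when $x$ and $y$ miss different colors. Since $n$ is even, these two conditions are equivalent by Lemma~\ref{lem:parity}. Thus $G_e-f$ has an edge $\Delta$-coloring if and only if $G_f-e$ has one. As $G_e$ and $G_f$ are both of class 2, the lemma follows.
\end{proof}

\begin{COR}\label{cor:extreme}
Suppose that $\Delta\ge3$, $A=\{w\}$, and $xy\in E(G)$ is not a critical edge of $G^*$. Then $S=\{v,w,x,y\}$ has four vertices, the only edges of $G$ inside $S$ are $vw$ and $xy$, and every vertex outside $S$ has at most two neighbors in $S$.
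\end{COR}

\begin{proof}
We have $|B|=\Delta-1\ge2$ and $G^*=G_{vw}$. By Lemma~\ref{lem:main}(a) and (b), the four vertices are distinct and no edge joins $\{v,w\}$ to $\{x,y\}$. By Lemma~\ref{lem:main}(c), the vertices $w,x,y$ have no common neighbor.

The graph $G_{vw}$ also arises by splitting $w$ along $(\{v\},N_G(w)\setminus\{v\})$. Applying Lemma~\ref{lem:main}(c) to this splitting shows that $v,x,y$ have no common neighbor.

By Lemma~\ref{lem:sym}, the edge $vw$ is not critical in $G_{xy}$. The same two arguments, applied to $G_{xy}$, show that $x,v,w$ have no common neighbor and that $y,v,w$ have no common neighbor. This accounts for all four triples in $S$.
\end{proof}

\begin{COR}\label{cor:nonextreme}
Suppose that $|A|,|B|\ge2$ and that $xy\in E(G)$ is not a critical edge of $G^*$. Let $K$ be a clique of $G$ containing $x$ and $y$. Then $N_G(K)\cap N_G[v]=\emptyset$, and so $n\ge \Delta+1+|N_G(K)|$.
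\end{COR}

\begin{proof}
Lemma~\ref{lem:main} applies to both $(A,B)$ and $(B,A)$. By (a) and (b), neither $x$ nor $y$ has a neighbor in $N_G[v]$. Any other vertex $t\in K$ is a common neighbor of $x$ and $y$. It is not adjacent to $v$ by (b), and it has no neighbor in $N_G(v)$ by (c).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:half}]
A splitting exists only if $\Delta\ge2$. If $\Delta=2$, then $G$ is a 4-cycle and $G^*$ is a 5-cycle, which is 2-critical. So let $\Delta\ge3$, and suppose that some $xy\in E(G)$ is not critical in $G^*$.

If the splitting is non-extreme, then Corollary~\ref{cor:nonextreme} with $K=\{x,y\}$ gives $n\ge2\Delta+2$, since $N_G(K)\supseteq N_G[x]$.

If it is extreme, we may assume $A=\{w\}$. We count the edges of $G$ that leave the set $S$ of Corollary~\ref{cor:extreme}. Each vertex of $S$ is incident with $\Delta-1$ of them, and each other vertex with at most two. Hence
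\[
4(\Delta-1)\le 2(n-4),
\]
and again $n\ge2\Delta+2$. In both cases this contradicts $\Delta\ge n/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:below}]
Suppose that some $xy\in E(G)$ is not critical in $G^*$.

For (i), if $x$ and $y$ have no common neighbor, then $K=\{x,y\}$ satisfies $|N_G(K)|=2\Delta$. Otherwise, let $K$ be a triangle containing $x$ and $y$. Any two vertices of $K$ have at most $\Delta/3$ common neighbors, so $|N_G(K)|\ge3\Delta-3\cdot\Delta/3=2\Delta$. In either case Corollary~\ref{cor:nonextreme} gives $n\ge3\Delta+1$, a contradiction.

For (ii), let $K$ be a maximal clique containing $x$ and $y$, and put $k=|K|$, so that $2\le k\le r$. By maximality, every vertex of $G$ has at most $k-1$ neighbors in $K$. Thus $k\Delta\le(k-1)|N_G(K)|$, and Corollary~\ref{cor:nonextreme} gives
\[
n-1\ge\Delta+\frac{k}{k-1}\Delta\ge\frac{2r-1}{r-1}\Delta,
\]
again a contradiction.
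\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

Put $f=xy$ and $H=G^*-f$. By hypothesis $H$ has no edge $\Delta$-coloring, so Vizing's theorem shows that $H$ is a class 2 graph of maximum degree $\Delta$.

Take $\varphi\in\CC^\Delta(G)$. No color is missing at any vertex of $G$, so every chain is a cycle. Let $\cA$ be the set of colors on the edges from $v$ to $A$, and let $\cB$ be the set of colors on the edges from $v$ to $B$. These two sets partition the colors, and $|\cB|\ge2$. We will modify $\varphi$ several times, keeping the name $\varphi$ for the current coloring of $G$. The edges at $v$ are never recolored in $\varphi$, so $\cA$ and $\cB$ stay fixed. An $(\alpha,\beta)$-cycle is called \emph{crossing} if $\alpha\in\cA$, $\beta\in\cB$, and the cycle passes through $v$.

\begin{CLA}\label{cla:cross}
For every $\varphi\in\CC^\Delta(G)$, no crossing cycle contains $f$. If $t\ne v$ is a common neighbor of $x$ and $y$, then no crossing cycle contains both $tx$ and $ty$.
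\end{CLA}

\begin{proof}
Let $C$ be a crossing $(\alpha,\beta)$-cycle. One of its edges at $v$ goes to $A$ and the other goes to $B$, so $C$ and $ab$ together form an odd cycle $C^*$ in $G^*$. No edge outside $C^*$ with color $\alpha$ or $\beta$ is incident with a vertex of $C^*$. Hence, for any edge $g$ of $C^*$, we obtain an edge $\Delta$-coloring of $G^*-g$ by coloring the path $C^*-g$ alternately with $\alpha$ and $\beta$, in either order, and keeping all other colors. Since $f$ is not critical, it does not lie on $C$.

Now suppose that $tx$ and $ty$ lie on $C$. Take $g=tx$, and choose the order in which $ty$ gets $\alpha$. The path $C^*-tx$ runs from $t$ to $x$, starts with $ty$, and has even length. So its last edge gets $\beta$, and $\alpha$ is missing at $x$. Deleting $f$ gives a coloring of $H-tx$ for which $(t,tx,x,ty,y)$ is a multifan. The color $\varphi(f)$ is now missing at both $x$ and $y$, contrary to Lemma~\ref{lem:fan}(a).
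\end{proof}

Let $\gamma$ be a color such that one of $\gamma$ and $\varphi(f)$ is in $\cA$ and the other is in $\cB$. By Claim~\ref{cla:cross}, the $(\varphi(f),\gamma)$-cycle through $f$ avoids $v$. We call the Kempe change on this cycle the \emph{switch to $\gamma$}, and we say that it \emph{involves} the colors $\varphi(f)$ and $\gamma$. It gives $f$ the color $\gamma$, and it gives the former color of $f$ to the edges at $x$ and $y$ that had color $\gamma$. It changes no edge at $v$, and no edge whose color is not involved.

\begin{CLA}\label{cla:switch}
Let $g\ne f$ be an edge of $G$ incident with $x$ or $y$.
\begin{enumerate}[(1)]
\item If $\varphi(g)\in\cA$, then at most two switches give $g$ a color in $\cB$. They involve no color of $\cA$ other than the initial colors of $f$ and $g$.
\item If $\varphi(g)\in\cB$ and $\alpha\in\cA$, then at most two switches give $f$ the color $\alpha$ and leave the color of $g$ unchanged. They involve no color of $\cA$ other than $\alpha$ and the initial color of $f$. Every edge that initially has color $\alpha$ either keeps it or ends with a color in $\cB$.
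\end{enumerate}
\end{CLA}

\begin{proof}
For (1), if $\varphi(f)\in\cA$, first switch to any color of $\cB$. This does not affect $g$. Now $\varphi(f)\in\cB$, and the switch to $\varphi(g)$ gives $g$ a color in $\cB$.

For (2), if $\varphi(f)=\alpha$ we do nothing. If $\varphi(f)\in\cA\setminus\{\alpha\}$, first switch to a color of $\cB\setminus\{\varphi(g)\}$, which exists as $|\cB|\ge2$. We may therefore assume that $\varphi(f)\in\cB\setminus\{\varphi(g)\}$, and we switch to $\alpha$. Neither switch involves $\varphi(g)$, and only the last one involves $\alpha$.
\end{proof}

\noindent{\bf Proof of (a).}
Every edge at $v$ lies on a crossing cycle, so $v\notin\{x,y\}$ by Claim~\ref{cla:cross}. Using at most two switches, we can give $f$ any prescribed color without recoloring the edges at $v$. If $x$ were adjacent to $v$, we could give $f$ the color of the adjacent edge $vx$, which is impossible. The same holds for $y$.

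\medskip
\noindent{\bf Proof of (b).}
Suppose that $u\in A$ is adjacent to $x$, say, and let $\alpha=\varphi(vu)$. By (a), the vertices $v,u,x,y$ are distinct. By Claim~\ref{cla:switch} with $g=ux$, we may assume that $\varphi(ux)\in\cB$ and $\varphi(f)=\alpha$. Then the path $vuxy$ is part of a crossing cycle, contrary to Claim~\ref{cla:cross}.

\medskip
\noindent{\bf Proof of (c).}
Suppose that $u\in A$ is adjacent to a common neighbor $t$ of $x$ and $y$. By (a), the vertices $v,u,t,x,y$ are distinct. Name the colors so that $\varphi(vu)=1$. In particular, $1\in\cA$.

\begin{CLA}\label{cla:normal}
We may assume that $\varphi(tx)=1$ and that $\varphi(ut),\varphi(ty)\in\cB$.
\end{CLA}

\begin{proof}
By Claim~\ref{cla:switch} with $g=tx$, we may assume that $\varphi(tx)\in\cB$ and $\varphi(f)=1$. The switch to $\varphi(tx)$ then gives $tx$ the color 1. None of $f$, $ty$ and $ut$ has color 1 now, as each is adjacent to $tx$. Consequently, none of the switches below involves the color 1, and $tx$ keeps that color.

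By Claim~\ref{cla:switch}(1), we may assume that $\varphi(ty)=\beta\in\cB$. If $\varphi(ut)\in\cB$, we are done. Otherwise let $\alpha=\varphi(ut)\in\cA\setminus\{1\}$, and apply Claim~\ref{cla:switch}(2) with $g=ty$. Afterwards $\varphi(f)=\alpha$ and $\varphi(ty)=\beta$, and either $\varphi(ut)\in\cB$ or $\varphi(ut)=\alpha$. In the first case we are done.

In the second case, the $(\alpha,\beta)$-cycle through $f$ contains the path $xytu$. The switch to $\beta$ therefore gives both $f$ and $ut$ the color $\beta$. The path $vutxy$ is then colored $1,\beta,1,\beta$, so $f$ lies on a crossing cycle. This contradicts Claim~\ref{cla:cross}.
\end{proof}

Write
\[
\varphi(ut)=\beta,\qquad \varphi(ty)=\gamma,\qquad \varphi(f)=\delta,
\]
where $\beta,\gamma\in\cB$. The colors $1,\beta,\gamma$ are distinct, since they appear at $t$. We have $\delta\notin\{1,\gamma\}$, since $f$ is adjacent to $tx$ and $ty$. Also $\delta\ne\beta$, for otherwise $vutxy$ would be part of a crossing cycle. So the four colors are distinct.

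Let $Z$ be the $(1,\gamma)$-cycle of $G$ that contains the path $xty$. By the second statement of Claim~\ref{cla:cross}, $Z$ avoids $v$. It also avoids $u$, because the edge of color 1 at $u$ is $uv$. It does not contain $f$, as $\delta\notin\{1,\gamma\}$.

As in the proof of the short-kite lemma in~\cite{CCS}, we now move the uncolored edge away from $ab$. View $\varphi$ as a coloring of $H-ab$. Uncolor $ut$, recolor $au$ with $\beta$, and color $ab$ with 1. Since $\beta$ was missing at $a$ and 1 was missing at $b$, the result is a coloring $\psi\in\CC^\Delta(H-ut)$. Under $\psi$, the color 1 is missing at $u$, the color $\beta$ is missing at $t$, and the color $\delta$ is missing at both $x$ and $y$. Since $\psi(tx)=1$, the sequence $(t,tu,u,tx,x)$ is a multifan. By Lemma~\ref{lem:fan}(b), the vertices $t$ and $x$ are $(\beta,\delta)$-linked under $\psi$.

The cycle $Z$ avoids $a$, $b$ and $u$, so it is also a $(1,\gamma)$-cycle under $\psi$. Let $\psi'$ be obtained from $\psi$ by the Kempe change on $Z$. Every vertex misses the same colors as before, and $\psi'(ty)=1$. Hence $(t,tu,u,ty,y)$ is a multifan with respect to $\psi'$. By Lemma~\ref{lem:fan}(b), the vertices $t$ and $y$ are $(\beta,\delta)$-linked under $\psi'$.

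Since $\{1,\gamma\}\cap\{\beta,\delta\}=\emptyset$, the colorings $\psi$ and $\psi'$ have the same $(\beta,\delta)$-chains. Thus $t$, $x$ and $y$ lie on a single $(\beta,\delta)$-chain. Each of these three vertices misses $\beta$ or $\delta$, and so each is an end of that chain. A path has at most two ends, and this contradiction proves (c). \qed

\end{document}
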